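\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}

\title{Simpler Dynamic Maximal Independent Set\\ against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fully dynamic maximal independent set (MIS) problem, edges are inserted
into and deleted from an $n$-vertex graph that never has more than $m$ edges,
and an MIS must be available after every change.

An adaptive adversary sees each MIS before it picks the next change. For such
an adversary, Chen, Fan, and Zhang (2026) recently lowered the amortized update
time from $O(m^{2/3})$ to $\Ot(m^{5/8})$. Their algorithm moves vertices among
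three degree classes and two candidate sets, and its analysis uses two
probabilistic games and a potential function with six terms.

We give a short, self-contained proof of their theorem. Our algorithm has seven
steps and no degree classes, and its analysis consists of direct counting, a
Chernoff bound, and one coupling. It also improves the update time to
$\Ot(m^{3/5})$.
\end{abstract}

\section{Introduction}

A set of vertices is a \emph{maximal independent set} (MIS) if it contains no
edge and every other vertex is \emph{dominated}, that is, adjacent to one of its
members. We want to keep an MIS of a graph $G=(V,E)$ on $n$ vertices while edges
are inserted and deleted one at a time. The number of edges never exceeds a
given bound $m$.

The first update time sublinear in $m$ was the deterministic amortized bound
$O(m^{3/4})$ of Assadi, Onak, Schieber, and Solomon~\cite{AOSS18}. Gupta and
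Khan~\cite{GK21} reduced it to $O(m^{2/3})$, and Du and Zhang~\cite{DZ18}
independently reached the same exponent. Randomization does far better when the
adversary is \emph{oblivious} and must fix its updates beforehand: the bound
$\Ot(\min\{m^{1/3},\sqrt n\})$ of~\cite{AOSS19}%
\footnote{The notation $\Ot(\cdot)$ hides powers of $\log n$.}
was soon followed by polylogarithmic bounds~\cite{BDHSS19,CZ19}.

An \emph{adaptive} adversary may base each update on the sets reported earlier.
Here the combinatorial Boolean matrix multiplication hypothesis implies that
combinatorial algorithms need $n^{1-o(1)}$ amortized time on dense
graphs~\cite{BBFKS26}, so their exponent of $m$ cannot go below $1/2$. The
exponent $2/3$ was first beaten by Chen, Fan, and Zhang~\cite{CFZ26}, who
achieved $\Ot(m^{5/8})$. Their proof is long, and they suggest that simplifying
their data structures might lead to a better bound.

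\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{%
\textbf{Question.} Is there a simple algorithm, with a short analysis, that
achieves $\Ot(m^{5/8})$ amortized update time against an adaptive adversary?}}

\subsection{Our Result}

We give such an algorithm, and it is polynomially faster.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that maintains an MIS of an $n$-vertex graph
which starts with no edges, is updated by an adaptive adversary, and never has
more than $m$ edges. Its output is always correct. After $O(n)$ setup time, it
processes $T$ updates in total time $\Ot(T\,m^{3/5})$. This bound holds in
expectation for every $T$, and with high probability when $T$ is polynomial
in $n$.
\end{theorem}

Since $3/5<5/8$, this implies the main theorem of~\cite{CFZ26}, in the same
model. We use no result from that paper.

\paragraph{The $\Ot(m^{5/8})$ algorithm.}
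Gupta and Khan~\cite{GK21} give priority to low degree vertices and recompute
the high degree part of the MIS after each update. Chen, Fan, and Zhang avoid
most of these recomputations. They let a \emph{candidate} vertex stay outside
the MIS while a random sample of its high degree neighbors shows that it is
dominated. If the sample shows nothing, the candidate has few neighbors in the
MIS, and it can cheaply push them out. When candidates become too numerous, the
high degree part is rebuilt. We take these ideas, and the reverse lists that
implement them, from their paper.

\paragraph{Our approach.}
Three changes remove most of the remaining machinery.
\begin{itemize}
\item Recently updated vertices take the place of high degree vertices. No
vertex has to migrate between degree classes.
\item A candidate joins the MIS only provisionally, and rebuilds are paid for by
the greedy form of Tur\'an's theorem~\cite{Tur41}. This removes the middle
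degree class, the second candidate set, and the potential function. It also
means that a candidate is sampled only once between rebuilds, which is the
source of the better exponent.
\item A sample is a set of labels, drawn once and never updated. The reverse
lists are then short whatever the adversary does, so the membership game
of~\cite{CFZ26} is not needed. Their emptiness game exploits the fact that a
sample does not affect the output until it first fails. We use the same fact
through a direct coupling.
\end{itemize}

\subsection{Further Related Work}

Repairing an MIS with neighbor counters, and charging additions to earlier
removals, goes back to~\cite{AOSS18}. Spending linear time per batch of updates
is a standard device, used for MIS in~\cite{AOSS18,DZ18}, and so is setting
aside the vertices that the batch touches. Working in phases with a partial
independent set, completed by an MIS of the vertices it leaves undominated,
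appears in~\cite{AOSS19}, where the partial set is random and the adversary is
oblivious. Another deterministic $O(m^{2/3})$ algorithm is due to Gupta, Khan,
and Surendra~\cite{GKS26}; we know it only through the account in~\cite{CFZ26}.

\section{Technical Overview}

Let $q\approx m^{1/5}$. We aim for time $\Ot(q^3)$ per update.

\paragraph{Marks instead of degrees.}
An \emph{epoch} of $q^2$ updates can afford $O(m)$ work. We keep an independent
set $P$. Each update \emph{marks} its two endpoints, which bars them from $P$
until the epoch ends. A vertex then enters and leaves $P$ at most once per
epoch, so it can scan all of its edges each time, whatever its degree. It
remains to keep an MIS $I$ of the set $K$ of vertices that are neither in $P$
nor dominated by $P$.

\paragraph{Paying for rebuilds.}
The set $P$ starts as $V$ and loses at most two vertices per update. So whenever
we find $q$ independent unmarked vertices in $K$, we can move them to $P$ and
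spend $\Ot(q^4)$ time rebuilding $I$. Any $3q^3$ vertices include $q$
independent ones. Hence we may assume that $|K|=O(q^3)$ and that $I$ has at most
$q$ unmarked vertices.

\paragraph{Sampling.}
Comparing $q^3$ unmarked vertices with $q^2$ marked ones would make a rebuild
cost $q^5$. Instead, each unmarked vertex of $K$ looks at only $\Ot(q)$ random
marked vertices. If it sees no neighbor in $I$, then with high probability it
has at most $q$ of them, and it evicts them and joins $I$. A marked vertex is
seen by only $\Ot(q^2)$ vertices, so these evictions cost $\Ot(q^3)$. Until it
joins $I$, the vertex behaves exactly as if it saw everything, so the adversary
cannot exploit its sample.

\section{Preliminaries}

\paragraph{Model.}
Graphs are simple and undirected, and $N(\cdot)$ denotes the neighborhood of a
vertex or set. The vertices have a fixed order. After each update the algorithm
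reports the net change to its MIS. As in~\cite{CFZ26}, the adversary sees these
reports and nothing else. We fix its random bits, so it is a rule that maps the
reports so far to a legal next update. \emph{With high probability} means with
probability at least $1-n^{-a}$, for any constant $a$ chosen in advance.
Adjacency lists and other sets are balanced search trees, so an adjacency test,
a degree query, or a set operation takes $O(\log n)$ time.

\paragraph{Parameters.}
We may assume $1\le m\le n^2$. Let $q$ be the least power of two with
$q^5\ge m$, so that $q\le 2m^{1/5}$. Let $\lambda=\lceil c\ln n\rceil$ for a
large constant $c$.

\begin{lemma}\label{lem:greedy}
Given any $3q^3$ vertices of $G$, one can deterministically find $q$ independent
vertices among them in time $\Ot(q^3)$.
\end{lemma}
\begin{proof}
The degrees sum to at most $2q^5$, so at most $2q^3$ vertices have degree $q^2$
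or more. Discard those; at least $q^3$ of the given vertices remain. Repeatedly
pick the first remaining vertex and discard it together with its neighbors. A
round discards at most $q^2$ vertices and takes time $\Ot(q^2)$, so we can
complete $q$ rounds.
\end{proof}

\section{Dynamic Maximal Independent Set}

\subsection{Data Structures}

\paragraph{Epochs and marks.}
Split the updates into \emph{epochs} of $q^2$ consecutive updates. A vertex is
\emph{marked} once it has been an endpoint of an update in the current epoch.
Let $X$ be the set of marked vertices, so $|X|\le 2q^2$. On being marked, a
vertex $x$ receives the first \emph{label} $\ell(x)\in\{1,\dots,2q^2\}$ not yet
used in the epoch.

\paragraph{The independent sets.}
We keep an independent set $P$ of unmarked vertices, and an independent subset
$I$ of
\[
 K:=V\setminus\bigl(P\cup N(P)\bigr).
\]
The output is $P\cup I$. The unmarked vertices of $K$ are called
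\emph{candidates}. We store $K$ and $I$, each split into its marked and unmarked
parts. To maintain $K$, every vertex stores its number of neighbors in $P$, and
a vertex that enters or leaves $P$ scans its adjacency list. Initially $P=V$ and
$X=K=I=\emptyset$.

\paragraph{Samples and counters.}
A candidate $v$ has a \emph{sample} $S_v$, the set of labels obtained from
$2q\lambda$ independent uniform draws from $\{1,\dots,2q^2\}$. Labels not yet in
use can be drawn too. The \emph{reverse list} $R_j$ holds the candidates whose
sample contains $j$. For $u,v\in K$, we say that
\begin{center}
$v$ \emph{sees} $u$ unless $v$ is unmarked, $u$ is marked, and
$\ell(u)\notin S_v$.
\end{center}
The \emph{counter} $d(v)$ of $v\in K$ is the number of neighbors of $v$ in $I$
that $v$ sees. The vertices of $K\setminus I$ with counter zero are kept in a
search tree. Two operations maintain the counters.
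\begin{itemize}
\item \emph{Initializing $v\in K$} creates $d(v)$. If $v$ is marked, test it for
adjacency with every vertex of $I$. Otherwise draw $S_v$, add $v$ to the
corresponding reverse lists, and test it against $I\setminus X$ and against the
vertices of $I\cap X$ whose labels lie in $S_v$.
\item \emph{Flipping $u\in K$} adds it to $I$ or removes it from $I$. Go through
the vertices that see $u$, and adjust the counters of those adjacent to $u$.
These vertices form the set $K$ if $u$ is unmarked, and the set
$(K\cap X)\cup R_{\ell(u)}$ if $u$ is marked.
\end{itemize}

\paragraph{Phases.}
Each epoch is divided into \emph{phases}. Ending a phase empties $I$ and discards
all counters, samples, and reverse list entries at once, without flips. To
\emph{commit} a set $J$ of $q$ independent candidates, end the phase, add $J$ to
$P$, and begin a new phase.

\subsection{Algorithm Description}

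An insertion or deletion of the edge $(y,z)$ is processed as follows.

\paragraph{Preparation.}
\begin{enumerate}[(1)]
\item\label{s:epoch} If this is the first update of an epoch, end the current
phase (if any), unmark all vertices, and begin a new phase.
\item\label{s:remove} Flip each of $y,z$ that belongs to $I$.
\item\label{s:mark} Remove $y$ and $z$ from $P$ if they are there, and mark them
if they are unmarked. Discard their counters, samples, and reverse list entries.
Then insert or delete the edge.
\end{enumerate}

\paragraph{Restoring maximality.}
\begin{enumerate}[(1),start=4]
\item\label{s:many} While there are at least $3q^3$ candidates, apply
Lemma~\ref{lem:greedy} to the first $3q^3$ of them and commit the resulting set.
\item\label{s:init} Scan $K$ and initialize every vertex that has no counter.
\item\label{s:select} If no vertex of $K\setminus I$ has counter zero, the update
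is finished. Otherwise \emph{select} the first such vertex $v$. Find its
neighbors in $I$ by scanning $I$, \emph{evict} them by flipping them, and flip
$v$ into $I$.
\item\label{s:full} If $|I\setminus X|=q$, commit $I\setminus X$ and go to
Step~\ref{s:many}. Otherwise go to Step~\ref{s:select}.
\end{enumerate}

\subsection{Proof of Correctness}\label{sec:correct}

Everything in this subsection holds when the samples are arbitrary sets of
labels.

\begin{lemma}\label{lem:inv}
The algorithm maintains the following invariants.
\begin{enumerate}[(I)]
\item Within a phase, no vertex leaves $K$ or $X$.
\item $P$ is an independent set of unmarked vertices, $I$ is an independent
subset of $K$, and $|I\setminus X|\le q$.
\item Every existing counter is correct. During Steps~\ref{s:init}
and~\ref{s:select}, and at every flip, $|K|\le 5q^3$. During
Step~\ref{s:select}, and at every flip, all vertices of $K$ have counters.
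\end{enumerate}
\end{lemma}
\begin{proof}
When an edge changes, both of its endpoints are outside $P\cup I$. The change
therefore affects neither $K$, nor a counter, nor the independence of $P$ and
$I$. Within a phase $P$ only shrinks and no mark is removed, which gives (I).

A commit adds to $P$ independent unmarked vertices with no neighbor in $P$, and
a vertex leaves $P$ before it is marked. A vertex enters $I$ only after its
neighbors have left, and Step~\ref{s:full} ends the phase as soon as
$|I\setminus X|$ reaches $q$. This gives (II).

After Step~\ref{s:many} we have $|K|\le 3q^3+|X|\le 5q^3$, and after
Step~\ref{s:init} every vertex of $K$ has a counter. Both facts persist until
the phase ends or Step~\ref{s:mark} is next reached, and all flips take place in
such periods. Initializations and flips leave the counters correct by
construction. A vertex is outside $I$ when it becomes marked, so marking it can
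affect only its own counter, which is discarded. This gives (III).
\end{proof}

The \emph{length} of a phase is the number of times it executes
Step~\ref{s:mark}. Lengths are at most $q^2$, and they sum to the number of
updates.

\begin{lemma}\label{lem:count}
During the first $T$ updates there are at most $2T/q$ commits and at most
$1+3T/q$ phases. In a phase of length $t$:
\begin{enumerate}[(a)]
\item at most $5q^3$ samples are drawn;
\item each vertex is selected at most once while unmarked, and unmarked vertices
are flipped at most $q+4t$ times;
\item if no selection evicts more than $k\ge1$ vertices, marked vertices are
flipped $O(q^2+k(q+t))$ times;
\item Step~\ref{s:select} is executed $O(q^4)$ times, and there are $O(q^4)$
flips.
\end{enumerate}
\end{lemma}
\begin{proof}
The size of $P$ starts at $n$ and never exceeds $n$. It drops by at most $2$ per
update and grows by $q$ per commit, so there are at most $2T/q$ commits. Each
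phase begins with a commit or with one of the $\lceil T/q^2\rceil$ epochs.

(a) A vertex loses its counter during a phase only in Step~\ref{s:mark}, after
which it is marked. So it draws at most one sample. All vertices that have drawn
a sample are still in $K$ when the last one is drawn, and then $|K|\le5q^3$.

(b) Every vertex of $K$ sees all unmarked vertices of $K$, and a marked vertex
sees all of $K$. Since a selected vertex has counter zero, only unmarked vertices
evict and only marked vertices are evicted. Thus an unmarked vertex leaves $I$
only in Step~\ref{s:remove}, and it is then marked for the rest of the phase.
There are at most $2t$ such departures. As $|I\setminus X|\le q$, there are at
most $q+2t$ selections of unmarked vertices.

(c) Marked vertices leave $I$ at most $2t$ times in Step~\ref{s:remove} and at
most $k(q+2t)$ times by eviction. Their entries into $I$ exceed their departures
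by at most $|X|\le2q^2$.

(d) We can always take $k=2q^2$ in (c), and $t\le q^2$, so there are $O(q^4)$
flips. Each execution of Step~\ref{s:select} either flips a vertex or finishes
an update, and at most $t+1$ updates finish in the phase.
\end{proof}

\begin{lemma}\label{lem:correct}
Every update terminates, and $P\cup I$ is then an MIS of $G$.
\end{lemma}
\begin{proof}
The counts in Lemma~\ref{lem:count} apply to every finite prefix of the
execution, which proves termination. The set $P\cup I$ is independent by (II)
and the definition of $K$. A vertex outside $P\cup K$ has a neighbor in $P$. At
the end of the update, a vertex of $K\setminus I$ has a positive counter, and
hence a neighbor in $I$.
\end{proof}

\subsection{Probabilistic Properties against Adaptive Adversaries}

Call a phase \emph{good} if, throughout it, every reverse list has at most
$10q^2\lambda$ entries and no selection evicts more than $q$ vertices.

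\begin{lemma}\label{lem:good}
Conditioned on the execution before it begins, a phase is good with probability
$1-O(q^7e^{-\lambda})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}(a), we may imagine that independent samples
$S^1,\dots,S^{5q^3}$ are drawn when the phase begins, and are handed to the
candidates in order of initialization.

\medskip\noindent\emph{Reverse lists.}
The size of $R_j$ never exceeds the number of draws equal to $j$ in all these
samples. That number is binomial with mean
$\mu=5q^3\cdot2q\lambda/(2q^2)=5q^2\lambda$. By the Chernoff bound it exceeds
$2\mu$ with probability at most $e^{-\mu/3}\le e^{-\lambda}$. There are $2q^2$
labels, so the total failure probability here is $O(q^2e^{-\lambda})$.

\medskip\noindent\emph{Evictions.}
Fix an index $i$ and all samples other than $S^i$. Let the \emph{reference run}
be the run of this phase, against the same adversary, in which $S^i$ is replaced
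by the set of all labels. This is one fixed run, which does not depend on $S^i$,
and Section~\ref{sec:correct} applies to it. The real run and the reference run
agree until the $i$th sample is handed out. We may assume that this happens, and
we let $v$ be the vertex that receives it.

Call an execution of Step~\ref{s:select} in the real run \emph{critical} if it
selects $v$ while $v$ is unmarked. By Lemma~\ref{lem:count}(b), at most one
execution is critical. We claim that until it begins, or throughout the phase if
there is none, the two runs have the same graph, marks, labels, and sets $P$ and
$I$.

Suppose that they agree so far. They have made the same reports, so they receive
the same updates. Their counters are equal, except that $d(v)$ may be smaller in
the real run while $v$ is unmarked. Only Step~\ref{s:select} makes a decision
that depends on counters. There, the two runs have the same vertices of
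$K\setminus I$ with counter zero, except that the real run may also have the
unmarked vertex $v$. If the execution is not critical, that vertex is not the
first one. So both runs select the same vertex, or both finish the update. The
claim follows by induction.

Let $L_h$ be the set of labels of the marked neighbors of $v$ in $I$ just before
the $h$th execution of Step~\ref{s:select} in the reference run. By
Lemma~\ref{lem:count}(d) there are $O(q^4)$ such sets, and none depends on
$S^i$. Suppose that the $h$th execution in the real run is critical. Then
$d(v)=0$, so the claim shows that $S^i\cap L_h=\emptyset$ and that $v$ evicts
exactly $|L_h|$ vertices. For each $h$ with $|L_h|>q$,
\[
 \Pr\bigl[S^i\cap L_h=\emptyset\bigr]
 \le\Bigl(1-\frac{q}{2q^2}\Bigr)^{2q\lambda}\le e^{-\lambda}.
\]
Hence the holder of the $i$th sample evicts more than $q$ vertices with
probability $O(q^4e^{-\lambda})$. Only holders of samples evict, so a union bound
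over the $5q^3$ indices $i$ completes the proof.
\end{proof}

\subsection{Runtime Analysis}

\begin{lemma}\label{lem:base}
Over $T$ updates, moving vertices into and out of $P$ takes time $\Ot(Tq^3)$.
\end{lemma}
\begin{proof}
There are at most $4T$ moves, by Lemma~\ref{lem:count}. A vertex that leaves $P$
stays marked for the rest of the epoch, so within an epoch each vertex moves at
most twice. When it moves, none of its edges has yet changed in this epoch. The
adjacency lists scanned in an epoch therefore have total length at most four
times the number of edges at its start. This is zero in the first epoch, and at
most $4q^5$ in each of the at most $T/q^2$ later epochs.
\end{proof}

\begin{lemma}\label{lem:phase}
Apart from the moves in Lemma~\ref{lem:base}, a good phase of length $t$ takes
time $\Ot(q^4+tq^3)$, and any phase takes time $\Ot(q^7)$.
\end{lemma}
\begin{proof}
The table lists the work of a good phase.
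\begin{center}
\begin{tabular}{lll}
\toprule
Operation & Number of times & Time for each\\
\midrule
Applying Lemma~\ref{lem:greedy} & at most $1$ & $\Ot(q^3)$\\
Scanning $K$ in Step~\ref{s:init} & at most $t+1$ & $\Ot(q^3)$\\
Initializing an unmarked vertex & at most $5q^3$ & $\Ot(q)$\\
Initializing a marked vertex & at most $2q^2+2t$ & $\Ot(q^2)$\\
Flipping an unmarked vertex & at most $q+4t$ & $\Ot(q^3)$\\
Flipping a marked vertex & $O(q^2+qt)$ & $\Ot(q^2)$\\
\bottomrule
\end{tabular}
\end{center}
The first row holds because a commit ends the phase, and the second because
Step~\ref{s:init} runs at most once per update in a given phase. The fourth
holds because a marked vertex is initialized again only after Step~\ref{s:mark}
discards its counter. The other counts come from Lemma~\ref{lem:count}, with
$k=q$. The times follow from $|K|\le5q^3$, $|X|\le2q^2$, $|I\setminus X|\le q$,
$|S_v|\le2q\lambda$, and $|R_j|\le10q^2\lambda$. Every row contributes
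$\Ot(q^4+tq^3)$.

The scan of $I$ in Step~\ref{s:select} takes time $\Ot(q^2)$ and is charged to
the flip of the selected vertex. Marking the endpoints and changing the edge
take time $\Ot(1)$ per update. Discarding data, unmarking, and reporting net
changes are charged to the operations that created the data or made the changes.

Only the last row uses goodness. In any phase there are $O(q^4)$ flips, and each
examines at most $|K|\le5q^3$ vertices. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is correct by Lemma~\ref{lem:correct}. Setup takes time $O(n)$, since
$q^2=O(n)$.

Suppose first that $T\ge q$. Then there are at most $4T/q$ phases. If all are
good, Lemmas~\ref{lem:base} and~\ref{lem:phase} bound the total time by
\[
 \Ot\Bigl(Tq^3+\frac Tq\cdot q^4\Bigr)=\Ot(Tq^3)=\Ot(T\,m^{3/5}).
\]
By Lemma~\ref{lem:good} and $q^7=O(n^3)$, some phase fails to be good with
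probability $O(Tn^{3-c})$. For polynomial $T$ and large enough $c$, the bound
therefore holds with high probability. For any $T$, phases that are not good add
expected time $\Ot(q^7)\cdot O(q^7e^{-\lambda})=O(1)$ per phase, which gives the
bound in expectation.

If $T<q$, the whole run lies in the first epoch. Unmarked vertices are then
isolated and stay in $P$, so there are no candidates, commits, or evictions.
There are at most $2T$ initializations and $6T$ flips, all of marked vertices,
and $|K|\le 2T$. The total time is $\Ot(Tq)$.
\end{proof}

\subsection*{Disclosure of AI Use}
The algorithm, the proofs, and the text of this paper were produced by an AI
system, starting from~\cite{CFZ26}.

\end{document}
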